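\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}

\begin{document}
\title{Line bundles and minimal cubature on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

It is an old problem to integrate all polynomials of a given degree over the sphere using as few points as possible. A {\it cubature formula of degree $t$} consists of distinct nodes $x_1,\dots,x_N\in S^2$ and real weights $c_1,\dots,c_N$ such that
$$\sum_{j=1}^N c_jf(x_j)=\int f$$
for every polynomial $f$ of degree at most $t$, the integral being taken with respect to the invariant probability measure. Let $N_t$ be the least number of nodes in a formula with positive weights. This number also governs optimal measurements on $t$ copies of a qubit \cite{LPT} and the best constant in the Moser--Trudinger--Onofri inequality with moment constraints \cite{CH}.

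Few of its values are known. For $t=1,\dots,5$ they are $2,4,6,10,12$ (see \cite{LPT}, \cite{BG}). Cheng and Yu \cite{CY} recently proved that $N_7=22$ and $N_9=32$. They also announced, without proof, that $N_6=18$ and $N_8=28$, and Gorbachev \cite{Gor} has proved the first of these. In every case settled so far, $N_t$ is within two of the classical lower bound $\lfloor (t+2)^2/4\rfloor$ of \cite{DGS}, \cite{Mol}.

In 1963 McLaren \cite{McL} found an icosahedral formula of degree $14$ with only $72$ nodes, so that $216$ parameters satisfy $225$ equations. In this degree the classical bound is $64$ and Yudin's bound \cite{Yud} is $66$. We shall prove that McLaren's formula is minimal:
$$N_{14}=72.$$
We shall also show that any formula of degree $t$, whatever the signs of its weights, has at least $t(t+6)/4$ nodes if $t$ is even and at least $(t-1)(t+7)/4$ if $t$ is odd. This proves that $N_8=28$, and it gives the known lower bounds in degrees $4$, $6$ and $9$ by a single argument. No symmetry is assumed in any of these bounds.

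The classical bound counts polynomials which cannot vanish at all the nodes. We count instead sections of a nontrivial line bundle on $S^2$, which we describe by binary forms. In degree $14$ a coincidence among binomial coefficients leaves an exceptional case, and we settle it using the action of the Lie algebra of the rotation group.

\section{Binary forms and the sphere}

For a unit vector $z=(z_1,z_2)\in\C^2$ put $w=(-\bar z_2,\bar z_1)$. The matrix with columns $z,w$ identifies $S^3$ with $SU(2)$. We regard functions on $S^2$ as circle-invariant functions on $S^3$, by means of the Hopf map.

Let $P_{a,b}$ be the space of functions on $S^3$ given by polynomials which are homogeneous of degree $a$ in $z$ and of degree $b$ in $w$. It is zero if $a$ or $b$ is negative, and otherwise
$$\dim P_{a,b}=(a+1)(b+1).$$
Geometrically, $([z],[w])$ embeds $S^2$ in $\PP^1\times\PP^1$ and we are restricting to it the holomorphic sections of ${\mathcal O}(a,b)$. In particular it makes sense to say that $f\in P_{a,b}$ vanishes at a point of $S^2$, and this is one linear condition.

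Complex conjugation interchanges $P_{a,b}$ and $P_{b,a}$, and since $z_1w_2-z_2w_1=1$ we have $P_{a-1,b-1}\subset P_{a,b}$. The products $z_k\bar z_l$ span the affine functions on $S^2\subset \R^3$, so $P_{t,t}$ is the space of complex polynomials of degree at most $t$ on $S^2$.

Now let $V_d$ be the irreducible representation of $SU(2)$ on forms of degree $d$ in $\xi=(\xi_1,\xi_2)$. For $F\in V_d$ define functions $F_i\in P_{i,d-i}$, for $0\le i\le d$, by
\begin{equation}\label{def}
F(\xi_1z+\xi_2w)=\sum_{i=0}^d\binom di F_i\,\xi_1^i\xi_2^{d-i}.
\end{equation}
These are the spin-weighted spherical harmonics of Newman and Penrose \cite{NP}. The monomials $\binom di^{1/2}\xi_1^i\xi_2^{d-i}$ are orthonormal for an invariant Hermitian product, so $\binom di^{1/2}F_i$ is a matrix coefficient of $V_d$ taken against a unit vector. After rescaling that product, Schur's orthogonality relations read
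\begin{equation}\label{schur}
\int F_i\bar G_i=\binom di^{-1}\langle F,G\rangle\qquad (F,G\in V_d),
\end{equation}
while $\int F_i\bar G_j=0$ if $F$ and $G$ have different degrees. Counting dimensions, we get an orthogonal decomposition
\begin{equation}\label{dec}
P_{a,b}=\bigoplus_{r=0}^{\min(a,b)}\{F_{a-r}:F\in V_{a+b-2r}\}.
\end{equation}

Two further properties will be needed. For the first, put $F^*(\xi_1,\xi_2)=\overline{F(-\bar\xi_2,\bar\xi_1)}$. This is an antilinear bijection of $V_d$, and when $d$ is even (\ref{def}) gives
\begin{equation}\label{star}
F^*_i=(-1)^i\bar F_{d-i}.
\end{equation}
For the second, put $F^{(l)}=d^{-1}\partial F/\partial\xi_l\in V_{d-1}$ for $l=1,2$. Differentiating (\ref{def}) with respect to $\xi_1$ and $\xi_2$ we obtain
$$F_{i+1}=z_1F^{(1)}_i+z_2F^{(2)}_i,\qquad F_i=w_1F^{(1)}_i+w_2F^{(2)}_i.$$
The matrix with rows $z,w$ is unitary. Hence for two forms $F,G$ of any positive degrees
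\begin{equation}\label{polar}
F_i\bar G_j+F_{i+1}\bar G_{j+1}=F^{(1)}_i\,\overline{G^{(1)}_j}+F^{(2)}_i\,\overline{G^{(2)}_j}.
\end{equation}

\section{The error of a formula}

Fix a formula of degree $t$ with $N$ nodes and real weights. For a function $f$ on $S^2$ write
$$\mu(f)=\sum_j c_jf(x_j),\qquad \epsilon(f)=\mu(f)-\int f.$$
The error $\epsilon$ commutes with conjugation and vanishes on $P_{t,t}$. Identity (\ref{polar}) constrains it in higher degrees as well.

\begin{prp}\label{poly}
Let $F\in V_d$ and $G\in V_{d+2r}$, where $r$ is an integer, and put $k=d+r-t$. On the interval of integers $i$ where it is defined, the function
$$\phi(i)=(-1)^i\epsilon(F_i\bar G_{i+r})$$
is zero if $k\le0$, and is a polynomial in $i$ of degree at most $k-1$ if $k\ge1$.
\end{prp}
\begin{prf}
The product $F_i\bar G_{i+r}$ lies in $P_{d+r,d+r}$, which settles the case $k\le 0$. If $\phi(i)$ and $\phi(i+1)$ are both defined, then by (\ref{polar})
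$$\phi(i)-\phi(i+1)=\sum_{l=1}^2(-1)^i\epsilon\Bigl(F^{(l)}_i\,\overline{G^{(l)}_{i+r}}\Bigr).$$
Each term on the right is a function of the same kind, with $d-1$ in place of $d$ and so $k-1$ in place of $k$. The result follows by induction on $k$.
\end{prf}

Take $d=t+1$ and $F=G$. The proposition says that the formula makes the same error on $|F_a|^2$ as on $|F_{a+2}|^2$. Their integrals, however, are given by (\ref{schur}) and are usually different. This is enough for our first bound.

\begin{thm}\label{first}
A cubature formula of degree $t\ge2$ on $S^2$ with real weights has at least $t(t+6)/4$ nodes if $t$ is even, and at least $(t-1)(t+7)/4$ nodes if $t$ is odd.
\end{thm}
\begin{prf}
Put $d=t+1$ and $a=\lfloor t/2\rfloor-1$, so that the number in the statement is $(a+1)(d-a+1)=\dim P_{a,d-a}$. By (\ref{dec}), each $f\in P_{a,d-a}$ is uniquely an orthogonal sum $f=F_a+h$ with $F\in V_d$ and $h\in P_{a-1,d-a-1}$. Consider the Hermitian form
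$$Q(f)=\mu\bigl(|f|^2-|F_{a+2}|^2\bigr).$$
Since $|f|^2-|F_a|^2\in P_{t,t}$, Proposition \ref{poly} gives $\epsilon(|f|^2)=\epsilon(|F_a|^2)=\epsilon(|F_{a+2}|^2)$. We may therefore replace $\mu$ by the integral, and
$$Q(f)=\left[\binom da^{-1}-\binom d{a+2}^{-1}\right]\|F\|^2+\int|h|^2.$$
Now $a<a+2<d-a$, so $\binom d{a+2}>\binom da$ and $Q$ is positive definite.

Choose a point of $S^3$ over each node. The equations $f=F_{a+2}$ at these $N$ points are linear in $f$, and they define a subspace of codimension at most $N$ on which $Q$ vanishes. A definite form has no nonzero isotropic subspace, so $N\ge\dim P_{a,d-a}$.
\end{prf}

For $t=4,5,6,8,9$ the bound is $10,12,18,28,32$ respectively.

\begin{rmk}
Bounding a number of terms by the inertia of a form is a familiar device, as in the theorem of Graham and Pollak \cite{GP}. Vector bundles are used to bound the length of a sum of powers by Landsberg and Ottaviani \cite{LO}. Their bounds depend on the rank of a pairing, whereas here its sign is what matters.
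\end{rmk}

\section{The tetrahedron}

Popov's tetrahedral formulas \cite{Pop} include one of degree $8$ with $28$ nodes. We describe such a formula in closed form, so that it can be checked directly.

The tetrahedral rotation group acts on $(y_1,y_2,y_3)\in\R^3$ by cyclic permutations and even changes of sign. Its invariants are generated by $|y|^2$ and
\begin{gather*}
A=y_1y_2y_3,\qquad B=y_1^2y_2^2+y_2^2y_3^2+y_3^2y_1^2,\\
D=(y_1^2-y_2^2)(y_2^2-y_3^2)(y_3^2-y_1^2).
\end{gather*}
By averaging over the group, an invariant formula has degree $8$ as soon as it integrates $1,A,B,A^2,AB,B^2,D$ correctly. These integrals are
$$1,\quad 0,\quad \frac15,\quad \frac1{105},\quad 0,\quad \frac1{21},\quad 0.$$

Take first the four vertices of the tetrahedron on which $A=1/(3\sqrt3)$, $B=1/3$ and $D=0$, with total weight $9/65$. Then let $v_\pm=(-2\pm\sqrt{22})/6$ be the roots of $6v^2+4v-3=0$, and take two orbits of twelve points on which
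$$A=\frac{v_\pm}{7\sqrt3},\qquad B=\frac{3-2v_\pm}{21},\qquad D=\pm\frac{\sqrt{53}\,(4\sqrt{22}\pm1)}{2646},$$
with total weights $W_\pm=7(4\sqrt{22}\mp1)/(65\sqrt{22})$.

To see that these orbits exist, consider the cubic $s^3-s^2+Bs-A^2$. Its discriminant is $B^2-4B^3-4A^2+18A^2B-27A^4$, and substitution shows that this equals $D^2>0$. Since $B>0$ and $A\ne0$, the three real roots are positive, and they sum to $1$. We take them as $y_1^2,y_2^2,y_3^2$, choosing their order to give the sign of $D$ and the square roots to give the sign of $A$.

The weighted sum of the values of $D$ is plainly zero. The other six conditions follow from
$$\sum W_\pm=\frac{56}{65},\qquad \sum W_\pm v_\pm=-\frac{21}{65},\qquad \sum W_\pm v_\pm^2=\frac{42}{65}.$$
Together with Theorem \ref{first} this gives:

\begin{thm}
The least number of nodes in a cubature formula of degree $8$ on $S^2$ is $28$, whether or not the weights are required to be positive.
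\end{thm}

\section{Degree fourteen}

\subsection{The second bound}

From now on the weights are positive. We go one step further beyond the degree of the formula and take $d=t+2$. Put
$$\kappa(d,a)=3\binom da^{-1}-5\binom d{a+2}^{-1}-2\binom d{a+5}^{-1}.$$
Let $1\le a\le d-6$. By (\ref{dec}) any $f\in P_{a,d-a}$ is an orthogonal sum
$$f=F_a+G_{a-1}+h,\qquad F\in V_d,\quad G\in V_{d-2},\quad h\in P_{a-2,d-a-2}.$$
Write $f_i=F_i+G_{i-1}$ for $1\le i\le d-1$.

\begin{prp}\label{second}
If $f$ vanishes at all the nodes, then
\begin{multline*}
\kappa(d,a)\|F\|^2+\kappa(d-2,a-1)\|G\|^2+3\int|h|^2\\
+5\mu(|f_{a+2}|^2)+2\mu(|f_{a+5}|^2)=0.
\end{multline*}
\end{prp}
\begin{prf}
Expand $|f_i|^2$ and apply Proposition \ref{poly} to each term. We find that $L(i)=(-1)^i\epsilon(|f_i|^2)$ is a polynomial of degree at most one, and so $3L(a)-5L(a+2)+2L(a+5)=0$. Moreover $|f|^2-|f_a|^2\in P_{t,t}$. It follows that $\epsilon$ vanishes on
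$$3|f|^2-5|f_{a+2}|^2-2|f_{a+5}|^2.$$
By (\ref{schur}) the integral of this function is the sum of the first three terms in the statement. Since $f$ vanishes at the nodes, applying $\mu$ gives minus the sum of the last two.
\end{prf}

If both values of $\kappa$ are positive then $f=0$, and so $N\ge(a+1)(d-a+1)$.

For the rest of this section let $t=14$, $d=16$ and $a=5$. The space $P_{5,11}$ has dimension $72$, and
$$\kappa(14,4)=\frac3{1001}-\frac5{3003}-\frac2{2002}=\frac1{3003},$$
but the other coefficient just fails to be positive:
$$\kappa(16,5)=\frac3{4368}-\frac5{11440}-\frac2{8008}=0.$$
Suppose that $N\le71$. Then some nonzero $f\in P_{5,11}$ vanishes at the nodes. Every term in Proposition \ref{second} is nonnegative, and hence zero. Thus $G=0$ and $h=0$, so that $F\ne0$, and $f_7=F_7$ and $f_{10}=F_{10}$ vanish at the nodes too.

Call a nonzero form $F\in V_{16}$ {\it exceptional} if $F_5$, $F_7$ and $F_{10}$ vanish at every node. We have seen that a formula with at most $71$ nodes has an exceptional form. We shall now show that a formula with an exceptional form has at least $72$ nodes.

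\subsection{Exceptional forms}

Fix an exceptional form $F$. Its three vanishing coefficients determine what the formula does to the others.

\begin{prp}\label{eigen}
For $6\le i\le 10$ and every $g\in P_{i+1,17-i}$ we have
$$\mu(F_i\bar g)=\lambda_i\int F_i\bar g,$$
where
$$\lambda_6=\frac{34}{15},\qquad\lambda_7=0,\qquad\lambda_8=\frac{17}{14},\qquad\lambda_9=\frac{34}{21},\qquad\lambda_{10}=0.$$
\end{prp}
\begin{prf}
By (\ref{dec}) we may take $g=K_{i+r}$ with $K\in V_{16+2r}$ and $r\le1$. Put $\phi(i)=(-1)^i\epsilon(F_i\bar K_{i+r})$. Proposition \ref{poly} applies with $k=2+r$.

If $r\ne0$ the integral of $F_i\bar K_{i+r}$ is zero, and we must show that $\phi=0$. For $r\le-2$ this holds because $k\le0$. For $r=\pm1$, $\phi$ is a polynomial of degree at most two which vanishes at $5$, $7$ and $10$, so again $\phi=0$.

If $r=0$ then $\phi$ has degree at most one. Since $F_5$ and $F_7$ vanish at the nodes, (\ref{schur}) gives $\phi(5)=\langle F,K\rangle/4368$ and $\phi(7)=\langle F,K\rangle/11440$. Hence $\phi(i)=(140-17i)\langle F,K\rangle/240240$, and the assertion holds with
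$$\lambda_i=1+(-1)^i\binom{16}i\frac{140-17i}{240240}.$$
These are the values listed.
\end{prf}

Define endomorphisms $T_i$ of $V_{16}$ by
$$\int (T_iK)_i\,\bar K'_i=\mu(K_i\bar K'_i)\qquad (K,K'\in V_{16}).$$
The proposition gives $T_iF=\lambda_iF$ for $6\le i\le10$. Since the weights are real, (\ref{star}) gives
\begin{equation}\label{conj}
T_7(K^*)=(T_9K)^*.
\end{equation}

\subsection{The Lie algebra action}

We obtain more eigenvectors by applying infinitesimal rotations to $F$. The complexified Lie algebra of $SU(2)$ is $V_2$, and up to a constant $p\in V_2$ acts by the Jacobian. Writing $\partial_l=\partial/\partial\xi_l$, consider the three components of $F\otimes p$:
\begin{align*}
X&=\tfrac1{32}(\partial_1F\,\partial_2p-\partial_2F\,\partial_1p)\in V_{16},\\
Y&=\tfrac1{480}(\partial_1^2F\,\partial_2^2p-2\,\partial_1\partial_2F\,\partial_1\partial_2p+\partial_2^2F\,\partial_1^2p)\in V_{14},\\
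Z&=Fp\in V_{18}.
\end{align*}
These operations commute with substitutions of determinant one, so they can be carried out on the right hand side of (\ref{def}). For a fixed $i$ with $1\le i\le15$ put
$$u_0=p_0F_{i+1},\qquad u_1=p_1F_i,\qquad u_2=p_2F_{i-1},$$
all of which lie in $P_{i+1,17-i}$. Comparing coefficients, we get identities of functions on $S^3$:
\begin{align}
16X_i&=(16-i)u_0+(2i-16)u_1-iu_2,\label{X}\\
Y_{i-1}&=u_0-2u_1+u_2,\label{Y}\\
306Z_{i+1}&=(17-i)(16-i)u_0+2(i+1)(17-i)u_1+i(i+1)u_2.\label{Z}
\end{align}

If $g\in P_{i,16-i}$ and $m=0,1,2$, then $\bar p_mg\in P_{i+2-m,16-i+m}$. This is the space to which Proposition \ref{eigen} applies for $F_{i+1-m}$. So for $i=7,8,9$
\begin{equation}\label{u}
\mu(u_m\bar g)=\lambda_{i+1-m}\int u_m\bar g\qquad (g\in P_{i,16-i}).
\end{equation}

Let $U\subset V_{16}$ be the space of the forms $X$ as $p$ varies in $V_2$, and put $U^*=\{X^*:X\in U\}$.

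\begin{prp}\label{eight}
The space $E=\C F+\C F^*+U+U^*$ has dimension $8$.
\end{prp}
\begin{prf}
We first show that $\dim U=3$. Suppose that $p\ne0$ and $X=0$. The product $p_0p_2=p(w)p(z)$ vanishes at no more than four points of $S^2$, so by Theorem \ref{first} there is a node where it is nonzero. At a point over this node $F_7=F_{10}=0$, and (\ref{X}) with $i=8$ gives $F_9=0$. But (\ref{X}) is now a three-term recurrence whose outer coefficients are nonzero, and two consecutive terms vanish. So all the $F_i$ vanish at this point, and (\ref{def}) gives $F=0$, a contradiction.

Next we find the orthogonal projections of $u_0,u_1,u_2$ to the summand $\{K_i:K\in V_{16}\}$ of $P_{i+1,17-i}$. This projection fixes $X_i$ and kills $Y_{i-1}$ and $Z_{i+1}$. The rows of coefficients in (\ref{Y}) and (\ref{Z}) are independent, and both annihilate the vector $(i+1,i-8,i-17)$. The row in (\ref{X}) takes the value $144$ on this vector. The three projections are therefore
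$$\frac{i+1}9X_i,\qquad\frac{i-8}9X_i,\qquad\frac{i-17}9X_i.$$
From (\ref{X}) and (\ref{u}) it follows that $T_iX=\nu_iX$ for $i=7,9$, where
$$144\,\nu_i=(16-i)(i+1)\lambda_{i+1}+2(i-8)^2\lambda_i+i(17-i)\lambda_{i-1}.$$
Using (\ref{conj}), we see that $T_7$ acts on $\C F$, $\C F^*$, $U$ and $U^*$ by the scalars
$$\lambda_7=0,\qquad\lambda_9=\frac{306}{189},\qquad\nu_7=\frac{323}{189},\qquad\nu_9=\frac{119}{189}.$$
These are distinct, so the sum is direct and has dimension $1+1+3+3$.
\end{prf}

\subsection{Counting the nodes}

We return to ordinary polynomials on the sphere. Define an endomorphism $M$ of $P_{8,8}$ by
$$\int (Mf)\,\bar g=\mu(f\bar g)\qquad (f,g\in P_{8,8}).$$
It commutes with complex conjugation. Since $Mf$ depends only on the values of $f$ at the nodes, the rank of $M$ is at most $N$.

Write $P_{8,8}=P_{7,7}\oplus H$, where $H=\{K_8:K\in V_{16}\}$ is the space of spherical harmonics of degree $8$. The formula has degree $14$, so $Mf-f\in H$ whenever $f\in P_{7,7}$. Thus the image of $M$ projects onto $P_{7,7}$, and
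\begin{equation}\label{rank}
N\ge\operatorname{rank}M=64+\dim(H\cap\operatorname{im}M).
\end{equation}

\begin{prp}\label{image}
If $K\in E$ then $K_8$ lies in the image of $M$.
\end{prp}
\begin{prf}
Proposition \ref{eigen} gives $MF_8=\frac{17}{14}F_8$, so $F_8$ is in the image. For $X\in U$, take $i=8$ in (\ref{X}), (\ref{Y}) and (\ref{Z}):
$$2X_8=u_0-u_2,\qquad Y_7=u_0-2u_1+u_2,\qquad 17Z_9=4u_0+9u_1+4u_2.$$
Solving these,
$$u_0=X_8+\frac9{34}Y_7+Z_9,\qquad u_1=-\frac4{17}Y_7+Z_9.$$
Here $X_8$ and $Y_7$ lie in $P_{8,8}$, and $Z_9$ is orthogonal to it. Since $\lambda_7=0$, equation (\ref{u}) gives
\begin{align*}
MX_8&=\frac{\lambda_9}2\Bigl(X_8+\frac9{34}Y_7\Bigr)=\frac{17}{21}X_8+\frac3{14}Y_7,\\
MY_7&=\lambda_9\Bigl(X_8+\frac9{34}Y_7\Bigr)+\frac{8\lambda_8}{17}Y_7=\frac{34}{21}X_8+Y_7.
\end{align*}
Hence
$$M\Bigl(X_8-\frac3{14}Y_7\Bigr)=\frac{68}{147}X_8,$$
and $X_8$ is in the image. Finally, the image is closed under conjugation and $K^*_8=\bar K_8$ by (\ref{star}), which deals with $F^*$ and $U^*$.
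\end{prf}

The map $K\mapsto K_8$ is injective by (\ref{schur}). Propositions \ref{eight} and \ref{image}, together with (\ref{rank}), therefore show that a formula with an exceptional form has at least $64+8=72$ nodes. Since a formula with at most $71$ nodes would have an exceptional form, there is no such formula.

On the other hand, McLaren \cite{McL} showed that the twelve vertices of an icosahedron, each with weight $125/10080$, and a certain orbit of sixty points under its rotation group, each with weight $143/10080$, form a cubature formula of degree $14$. This completes the proof of the main result.

\begin{thm}\label{main}
Every cubature formula of degree $14$ on $S^2$ with positive weights has at least $72$ nodes. McLaren's formula is minimal, and $N_{14}=72$.
\end{thm}

\section{Further remarks}

\noindent 1. Both values of $\kappa$ in Proposition \ref{second} are positive when $(d,a)$ is $(14,4)$, $(17,5)$, $(19,6)$ or $(21,7)$. This gives
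$$N_{12}\ge55,\qquad N_{15}\ge78,\qquad N_{17}\ge98,\qquad N_{19}\ge120,$$
while Theorem \ref{first} gives $N_{10}\ge40$, $N_{11}\ge45$ and $N_{13}\ge60$. We do not claim that these are sharp, and the degrees from $10$ to $13$ remain open. For large $t$ and positive weights Yudin's bound \cite{Yud}, which grows like $0.272\,t^2$, is stronger than Theorem \ref{first}.

\medskip
\noindent 2. Latorre, Pascual and Tarrach \cite{LPT} proposed a formula for $N_t$ based on counting parameters. It predicts $28$ in degree $8$, correctly, and $76$ in degree $14$. Theorem \ref{main} shows that the icosahedral symmetry achieves all the saving that is possible in that degree. Our proof does not decide whether McLaren's formula is the only one with $72$ nodes up to orthogonal transformations. If negative weights are allowed, the minimum in degree $14$ lies between $70$ and $72$.

\medskip
\noindent 3. Suppose that $(y_1^2+y_2^2+y_3^2)^s$ is a real linear combination of $r$ powers $(x_j\cdot y)^{2s}$, where $x_j\in S^2$. This form is a constant multiple of the integral of $(x\cdot y)^{2s}$ over $x\in S^2$, so the $x_j$, with suitable real weights, integrate all forms of degree $2s$. Sharing each weight equally between $x_j$ and $-x_j$ gives a formula of degree $2s+1$ with at most $2r$ nodes. By Theorem \ref{first}, the real Waring rank of the form is thus at least $s(s+4)/2$. Flavi \cite{Fla} has shown that its complex border rank is $(s+1)(s+2)/2$, so the difference between the two is unbounded.

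\begin{thebibliography}{99}

\bibitem{BG} A.~V.~Bondarenko and D.~V.~Gorbachev, Minimal weighted 4-designs on the sphere $S^2$, {\it Math. Notes} {\bf 91} (2012), 738--741.

\bibitem{CH} S.-Y.~A.~Chang and F.~Hang, Improved Moser--Trudinger--Onofri inequality under constraints, {\it Comm. Pure Appl. Math.} {\bf 75} (2022), 197--220.

\bibitem{CY} Z.~Cheng and D.~Yu, Positive cubature on $S^2$: low-degree rigidity and uniform bounds, arXiv:2609.40210.

\bibitem{DGS} P.~Delsarte, J.-M.~Goethals and J.~J.~Seidel, Spherical codes and designs, {\it Geom. Dedicata} {\bf 6} (1977), 363--388.

\bibitem{Fla} C.~Flavi, Border rank of powers of ternary quadratic forms, arXiv:2208.07921.

\bibitem{Gor} D.~V.~Gorbachev, Parametric families of minimal positive cubature formulas of degrees 4 and 6 on the 2-sphere, arXiv:2610.14287.

\bibitem{GP} R.~L.~Graham and H.~O.~Pollak, On the addressing problem for loop switching, {\it Bell System Tech. J.} {\bf 50} (1971), 2495--2519.

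\bibitem{LO} J.~M.~Landsberg and G.~Ottaviani, Equations for secant varieties of Veronese and other varieties, {\it Ann. Mat. Pura Appl.} {\bf 192} (2013), 569--606.

\bibitem{LPT} J.~I.~Latorre, P.~Pascual and R.~Tarrach, Minimal optimal generalized quantum measurements, {\it Phys. Rev. Lett.} {\bf 81} (1998), 1351--1354.

\bibitem{McL} A.~D.~McLaren, Optimal numerical integration on a sphere, {\it Math. Comp.} {\bf 17} (1963), 361--383.

\bibitem{Mol} H.~M.~M\"oller, Lower bounds for the number of nodes in cubature formulae, in {\it Numerische Integration (Oberwolfach, 1978)}, Birkh\"auser, Basel (1979), 221--230.

\bibitem{NP} E.~T.~Newman and R.~Penrose, Note on the Bondi--Metzner--Sachs group, {\it J. Math. Phys.} {\bf 7} (1966), 863--870.

\bibitem{Pop} A.~S.~Popov, Cubature formulae for a sphere which are invariant with respect to the tetrahedral group, {\it Comput. Math. Math. Phys.} {\bf 35} (1995), 369--374.

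\bibitem{Yud} V.~A.~Yudin, Lower bounds for spherical designs, {\it Izv. Math.} {\bf 61} (1997), 673--683.

\end{thebibliography}

\end{document}
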